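# Windings of prime geodesics: two short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burrin and von Essen showed that Rademacher symbols compute the winding of closed geodesics about a cusp of any finite-area hyperbolic orbifold. When the symbol is rational, they also counted prime geodesics by winding number. We give short proofs of both results. The first follows from one path integral and one averaging formula. The second follows from an elementary bound for second eigenvalues and a positivity argument, which replace the real-weight trace formula, scattering theory and eigenvalue perturbation.

## 1. Introduction

### 1.1 Definitions

Let $\Gamma<\mathrm{PSL}_2(\mathbb R)$ be discrete, and let $M=\Gamma\backslash\mathbb H$ have finite area $V$ and a cusp at $\infty$ of width one. Write $z=x+iy$ and $j(\gamma,z)=cz+d$. Let $\rho$ and $\mu$ denote hyperbolic distance and area. Logarithms and arguments are principal.

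Let $K(z)$ be the constant term at $s=1$ of the Eisenstein series $\sum_{\Gamma_\infty\backslash\Gamma}(\operatorname{Im}\gamma z)^s$. It is $\Gamma$-invariant. Kronecker's limit formula ([Go], [B, §2.2]) gives a holomorphic function $L$ on $\mathbb H$ with
$$
\log y+\operatorname{Re}L=-VK,\qquad L(z)=iVz+O(1)\quad(y\to\infty).\tag{1}
$$
It also gives $-VK=\log y+O(1)$ in every other cusp, where $y$ is the height after scaling that cusp to width one. The *Rademacher symbol* is defined by
$$
\Psi(\gamma)=\frac{L(\gamma z)-L(z)-\operatorname{sign}(c)^2\log(-j(\gamma,z)^2)}{iV}-\frac{\pi}{V}\operatorname{sign}(c\operatorname{tr}\gamma).\tag{2}
$$

Put $\psi=V\Psi$ and $D=e^L$. By (1), $y|D|$ is invariant. The holomorphic function
$$
\chi(\gamma)=D(\gamma z)\gamma'(z)/D(z)
$$
therefore has modulus one, and so is constant in $z$. By the chain rule, $\chi$ is a character of $\Gamma$.

A *form of weight $2m$* is a continuous function $f$ with $f(\gamma z)\gamma'(z)^m=f(z)$. If $f$ has no zeros, then $(z,v)\mapsto f(z)v^m$ maps $T^1M$ to $\mathbb C^*$. The *winding number* $\operatorname{ind}_f(C)$ of an oriented closed geodesic $C$ is the index about $0$ of its image under this map. We write $C_\gamma$ for the geodesic of a hyperbolic element $\gamma$.

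Call a generating set $S$ of $\Gamma$ *consistent* if
$$
h(\gamma)=\sum_{s_i\text{ not elliptic}}e_i\,\psi(s_i),\qquad \gamma=s_1^{e_1}\cdots s_n^{e_n},\quad s_i\in S,\ e_i=\pm1,
$$
is independent of the word representing $\gamma$. Then $h$ is a homomorphism. Consistent sets exist: $\Gamma$ is a free product of cyclic groups, and we may take one generator of each factor.

### 1.2 Results

**Theorem A.**

(a) *Let $m$ be the least common multiple of the orders of the elliptic elements of $\Gamma$, with $m=1$ if there are none. Let $S$ be consistent. Then*
$$
\zeta(\gamma)=\frac{mV}{2\pi}\Big(\Psi(\gamma)-\sum_{s_i\text{ not elliptic}}e_i\Psi(s_i)\Big)
$$
*is an integer-valued class function on $\Gamma$. There is a nowhere-vanishing real-analytic form $f$ of weight $2m$, tending to $0$ as $y\to\infty$, such that $\operatorname{ind}_f(C_\gamma)=\zeta(\gamma)$ for all hyperbolic $\gamma$.*

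(b) *If $\Psi$ is rational-valued, then $\chi$ has finite order $N$. The function $f=D^N$ is a holomorphic modular form of weight $k=2N$ that vanishes at $\infty$ and nowhere in $\mathbb H$. It satisfies*
$$
\operatorname{ind}_f(C)=\frac{kV}{4\pi}\Psi(C).
$$

Let $\Pi(T)$ be the set of prime (primitive, oriented, closed) geodesics of length $\ell(C)\le T$, and put $\pi(T)=\#\Pi(T)$. In case (b), let $\pi_n(T)$ count those with winding number $n$.

**Theorem B.**

(a) *If $\Psi$ is rational-valued, there is $\delta>0$ such that, uniformly in $n\in\mathbb Z$,*
$$
\sum_{\substack{C\in\Pi(T)\\ \operatorname{ind}_f(C)=n}}\ell(C)=\frac4k\int_2^{e^T}\frac{\log t\;dt}{(\log t)^2+(4\pi n/k)^2}+O\big(e^{(1-\delta)T}\big),\tag{3}
$$
$$
\pi_n(T)=\frac4k\int_2^{e^T}\frac{dt}{(\log t)^2+(4\pi n/k)^2}+O\big(e^{(1-\delta)T}/T\big).\tag{4}
$$

(b) *Under the same hypothesis, $\sum_{n\in A}\pi_n(T)/\pi(T)\to d(A)$ for every $A\subset\mathbb Z$ with natural density $d(A)$.*

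(c) *For every $\Gamma$, the distribution of $V\Psi(C)/\ell(C)$ over $\Pi(T)$ converges to the Cauchy law $du/(\pi(1+u^2))$.*

By [B, Theorem 2], $\Psi$ is rational-valued for congruence subgroups, maximal arithmetic groups and groups of genus zero. These are the groups for which [BE] states its counting results.

### 1.3 Comparison with the statements in [BE]

Theorem A is the main theorem of [BE]: Theorem 1.1, in its full forms 2.1, 2.2 and 6.4. Theorem B contains their Theorems 1.2, 1.4 and 1.5, with $k$ minimal as in [BE, §5]. Three points in the arXiv statements need correction.

1. **Generating sets.** Any generating set is allowed there, but the formula for $\zeta$ makes sense only for consistent ones. In $\mathrm{PSL}_2(\mathbb Z)$, take $s(z)=-1/z$ and $t(z)=z+1$. The relations $s^2=(st)^3=1$ would give both $\zeta(1)=0$ and $\zeta(1)=-3$.

2. **The weight.** It is given there as $2\tau$, where $\tau$ is the denominator of $V/2\pi$. Gauss–Bonnet gives $\tau\mid m$. A nowhere-vanishing form of weight $2\tau$ forces $m\mid\tau$, by evaluation at the elliptic fixed points. So the statement requires $\tau=m$. This fails for $\Gamma_0(5)$, where $\tau=1$ and $m=2$.

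3. **The main term.** For $\pi_n(T)$ it is given as $1/T$ times the main term of (3). Partial summation gives (4) instead. For $n=0$ the two differ by $\asymp e^T/T^3$, which exceeds the error term.

Thus Theorem A proves the main theorem of [BE] in every case in which it is true as stated.

### 1.4 Previous work and what is new

The winding formula is due to Ghys [Gh] for the modular group, to Matsusaka and Ueki [MU] for triangle groups, and to [BE] in general. For the modular group, the count and the Cauchy law are due to Sarnak [S] and Mozzochi [Mo], with a better exponent than ours. Ueki [U] proves equidistribution in residue classes for that group by transfer operators. I know of no proof of Theorem A or B in the generality of [BE] other than theirs.

For Theorem A we keep the idea of [BE] of correcting $D$ by a phase. Lemma 1 gives the winding formula and conjugacy invariance at once, and the phase is an explicit average. This removes the 2-cocycle calculations, the Hurewicz and de Rham theorems, and the homogenisation of the Dedekind symbol [BE, §§5–6].

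For Theorem B we keep Sarnak's plan of twisting by $e^{i\alpha\psi}$, using the explicit lowest eigenfunction, and integrating in $\alpha$. The difficulty is uniformity in $\alpha$. In [BE, §§7–9] this takes Hejhal's trace formula, uniform Weyl bounds, estimates for the scattering determinant and a heat-trace continuity argument. We replace these by two steps.

- An averaging argument bounds the second eigenvalue of the connection Laplacian below by one ninth of the scalar spectral gap (Lemma 2).
- We integrate the kernel only over a compact region that contains all the hyperbolic terms. Positivity then controls the whole remaining spectrum, discrete and continuous (§§4–5).

Pre-trace inequalities of a related kind appear in [Ga] and [Hi]. Theorem B(c) also removes the rationality hypothesis of [BE].

### 1.5 Results quoted

Theorem A uses only the limit formula that defines $\Psi$ and the textbook geometry of Fuchsian groups [I, Ch. 2]. Theorem B also uses the following standard facts.

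- Zero is a simple, isolated eigenvalue of the scalar Laplacian on a finite-area hyperbolic orbifold [I, Ch. 7].
- The real-weight Laplacian is essentially self-adjoint on smooth automorphic functions with compact support modulo the group [R].
- Its wave equation has unit propagation speed [Ch].

No result of [BE] is used. We do not need or reprove their auxiliary Theorem 2.3 on general multiplier systems.

## 2. Proof of Theorem A

Represent each element other than an involution by its matrix of positive trace. If $c\ne0$, then $\log(-j^2)=2\log j-i\pi\operatorname{sign}c$. If $c=0$, then $j=1$. So (2) says
$$
L(\gamma z)-L(z)-2\log j(\gamma,z)=i\psi(\gamma),\tag{5}
$$
and in particular $\chi(\gamma)=e^{i\psi(\gamma)}$. For an involution, evaluation at its fixed point, where $j^2=-1$, gives $\psi=0$ and $\chi=-1$.

The closed one-form $\omega=d\arg(D(z)v)$ on $T^1\mathbb H$ is $\Gamma$-invariant, because $\gamma$ multiplies $D(z)v$ by the constant $\chi(\gamma)$.

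**Lemma 1.** *The function $\psi$ is a class function, and $\int_{C_\gamma}\omega=\psi(\gamma)$ for hyperbolic $\gamma$.*

*Proof.* Since $\psi$ vanishes on involutions, assume $\operatorname{tr}\gamma>0$. For $0\le t\le1$, the matrix $\gamma_t=(1-t)I+t\gamma$ has determinant $(1-t)^2+t(1-t)\operatorname{tr}\gamma+t^2>0$. It therefore acts on $\mathbb H$, with derivative
$$
\gamma_t'(z)=\det\gamma_t\cdot\big(1-t+t\,j(\gamma,z)\big)^{-2}.
$$
As $t$ runs from $0$ to $1$, the argument of this derivative changes by $-2\arg j(\gamma,z)$. By (5), the integral of $\omega$ along $t\mapsto\gamma_t\xi$ equals $\psi(\gamma)$ for every $\xi\in T^1\mathbb H$.

An element $\sigma\in\Gamma$ carries this path to the corresponding path for $\sigma\gamma\sigma^{-1}$ and $\sigma\xi$. Hence $\psi(\sigma\gamma\sigma^{-1})=\psi(\gamma)$.

If $\gamma$ is hyperbolic, each $\gamma_t$ has the eigenvectors of $\gamma$, with positive eigenvalues, so it translates along the same axis. For $\xi$ tangent to the oriented axis, the path projects to $C_\gamma$. ∎

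The path $\gamma_t$ is a concrete form of the lift to the universal covering group familiar from [BG].

**Proof of (b).** By Gauss–Bonnet, $V\in\pi\mathbb Q$. If $\Psi$ is rational, all values of $\chi$ are therefore roots of unity. As $\Gamma$ is finitely generated, $\chi$ has finite order $N$, and $D^N$ has weight $2N$. By the limit formula it vanishes at $\infty$ and is holomorphic at the other cusps. By Lemma 1 its winding number is
$$
\frac N{2\pi}\int_C\omega=\frac{kV}{4\pi}\Psi(C).\qquad∎
$$

**Proof of (a).** We have
$$
e^{im\psi}=\chi^m=e^{imh}.\tag{6}
$$
The first equality holds on involutions too, because $m$ is even if there are any. The second compares two characters that agree on $S$: on an elliptic generator both equal $1$. Thus $\zeta=\frac m{2\pi}(\psi-h)$ is integer-valued. By Lemma 1 it is a class function.

Fix $o\in\mathbb H$ with trivial stabiliser and put
$$
a(z)=\frac{\sum_{\gamma}h(\gamma)\,e^{-\cosh\rho(z,\gamma o)}}{\sum_\gamma e^{-\cosh\rho(z,\gamma o)}},\qquad f=(De^{-ia})^m .
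$$
Reindexing gives $a(\gamma z)=a(z)+h(\gamma)$, so $f$ has weight $2m$ by (6). Since $a$ is real, $|f|=|D|^m$ is positive and tends to $0$ as $y\to\infty$. Finally,
$$
\operatorname{ind}_f(C_\gamma)=\frac m{2\pi}\int_{C_\gamma}(\omega-da)=\frac m{2\pi}\big(\psi(\gamma)-h(\gamma)\big)=\zeta(\gamma).
$$

It remains to check that both series converge to real-analytic functions. List $\Gamma$ as $\gamma_1=1,\gamma_2,\dots$ in order of increasing $\rho_n=\rho(o,\gamma_no)$. Comparing areas gives $n\ll\cosh\rho_n$. For $n>1$, one of the finitely many side pairings of the Dirichlet polygon at $o$ moves $\gamma_no$ strictly closer to $o$. By induction, $h(\gamma_n)\ll n$.

Now $\cosh\rho(z,\gamma_no)$ is a linear combination of $1/y$, $x/y$ and $(x^2+y^2)/y$ with coefficients $O(\cosh\rho_n)$. Its real part is therefore $\gg\cosh\rho_n\gg n$ for $(x,y)$ in a small complex neighbourhood of any given point of $\mathbb H$. Both series converge uniformly there. ∎

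## 3. A uniform spectral gap

We turn to Theorem B. Fix a normal subgroup $\Gamma'$ of finite index in $\Gamma$, and give $M'=\Gamma'\backslash\mathbb H$ its area measure normalised to mass one. Choose $\lambda\in(0,\frac14]$ so that the Poincaré inequality
$$
\|d\varphi\|_2^2\ge\lambda\Big(\|\varphi\|_2^2-\big|\textstyle\int\varphi\big|^2\Big)\tag{7}
$$
holds on $M'$, and put $\beta=\lambda/9$.

Let $\varepsilon$ be a one-dimensional character of $\Gamma/\Gamma'$, and let $0\le\alpha\le\frac12$. Put $\nu=\varepsilon e^{i\alpha\psi}$, a class function on $\Gamma$. In §§3–5, implied constants depend only on $\Gamma$ and $\Gamma'$.

Write $\theta=\operatorname{Im}L$ and $\mathcal H'=e^{i\alpha\theta}L^2(M')$. Let $\mathcal H\subset\mathcal H'$ consist of the functions $e^{i\alpha\theta}v$ with $v\circ\gamma=\varepsilon(\gamma)v$ for all $\gamma\in\Gamma$. Its elements satisfy $u(\gamma z)=J(\gamma,z)u(z)$, where $|J|=1$ and, by (5),
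$$
J(\gamma,z)=\nu(\gamma)\,e^{2i\alpha\arg j(\gamma,z)}\qquad(\operatorname{tr}\gamma>0).\tag{8}
$$

Let $\nabla=d-i\alpha\,dx/y$. On the factor $v$ it acts as $d+i\alpha(d\theta-dx/y)$. By (1), $d\theta-dx/y=-V{*dK}$ is invariant, so $\nabla$ descends to a unitary connection. The Laplacian of weight $2\alpha$ is
$$
\Delta=-y^2(\partial_x^2+\partial_y^2)+2i\alpha y\,\partial_x=\nabla^*\nabla-\alpha^2 .
$$
Direct computation gives $\nabla^*\nabla=\Lambda^*\Lambda+\alpha$, where $\Lambda=2y\,\partial_{\bar z}-i\alpha$ is the Maass lowering operator. Thus $\nabla^*\nabla\ge\alpha$.

The function
$$
u_\alpha=y^\alpha e^{\alpha L}=e^{i\alpha\theta}e^{-\alpha VK}
$$
is killed by $\Lambda$, so $\nabla^*\nabla u_\alpha=\alpha u_\alpha$. It is $O(y^\alpha)$ in every cusp, and hence lies in $\mathcal H'$ when $\alpha<\frac12$.

If $\varepsilon=1$ and $\alpha<\beta$, let $Q$ be the orthogonal projection of $\mathcal H$ onto $\mathbb Cu_\alpha$. Otherwise let $Q=0$.

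**Lemma 2.** *The spectral subspace of $\nabla^*\nabla$ in $\mathcal H'$ for $[0,\beta)$ has dimension at most one. Consequently $\Delta\ge\beta(1-\beta)$ on $\ker Q\subset\mathcal H$.*

*Proof.* Suppose the subspace contains orthonormal $u_1,u_2$. For a unit vector $\xi\in\mathbb C^2$, put $u=\xi_1u_1+\xi_2u_2$. Then $|u|$ is a function on $M'$, and $\big|d|u|\big|\le|\nabla u|$ because $\nabla$ is unitary. By (7),
$$
1-\|u\|_1^2\le\lambda^{-1}\|\nabla u\|_2^2<\tfrac19,\qquad\text{so}\qquad\|u\|_1>\tfrac23\sqrt2 .
$$
Now choose $\xi$ uniformly on the unit sphere. Then $|\xi_1|^2$ is uniform on $[0,1]$, so $\mathbb E|\xi_1|=\frac23$. Unitary invariance and Cauchy–Schwarz give
$$
\mathbb E\|u\|_1=\tfrac23\int_{M'}\big(|u_1|^2+|u_2|^2\big)^{1/2}\le\tfrac23\sqrt2,
$$
a contradiction.

If $\alpha\ge\beta$, then $\Delta\ge\alpha-\alpha^2\ge\beta-\beta^2$. If $\alpha<\beta$, then $u_\alpha$ spans the subspace above, and $\ker Q$ is orthogonal to it. For $\varepsilon\ne1$ this follows from orthogonality of characters. Hence $\Delta\ge\beta-\alpha^2\ge\beta-\beta^2$ on $\ker Q$. ∎

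## 4. A truncated trace

Let $g$ be real, even, smooth and supported in $[-R,R]$, where $R\ge1$. Put $\hat g(t)=\int g(r)\cos(tr)\,dr$ and
$$
W_g=\hat g\Big(\sqrt{\Delta-\tfrac14}\Big)=\int g(r)\cos\Big(r\sqrt{\Delta-\tfrac14}\Big)\,dr .
$$
We recall the usual description of its kernel (compare [He, Ch. 9]).

Since $\hat g$ decays rapidly, elliptic regularity shows that $W_g$ has a smooth kernel $\kappa(z,w)$ on $L^2(\mathbb H)$. By unit propagation speed, a solution of the wave equation at $z$, for times $|r|\le R$, is determined by its initial data within distance $R$ of $z$. This has three consequences.

- The kernel $\kappa(z,w)$ vanishes for $\rho(z,w)>R$.
- Integration against $\kappa$ multiplies the eigenfunction $y^{1/2+it}$ by $\hat g(t)$.
- Integration against $\kappa$ also computes $W_g$ on $\mathcal H$. There $W_g$ has, with respect to $\mu$ on $M$, the continuous kernel $\sum_{\gamma\in\Gamma}\kappa(z,\gamma w)J(\gamma,w)$.

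Put
$$
Z(z,w)=\frac{w-\bar z}{2i\sqrt{\operatorname{Im}z\operatorname{Im}w}},\qquad\text{so that}\quad \operatorname{Re}Z>0,\quad |Z|=\cosh\frac{\rho(z,w)}2 .
$$
The operator $\Delta$ commutes with the weight $2\alpha$ action of $\mathrm{SL}_2(\mathbb R)$. Replacing $(z,w)$ by $(\sigma z,\sigma w)$ therefore multiplies $\kappa$ by $e^{2i\alpha(\arg j(\sigma,z)-\arg j(\sigma,w))}$. The function $e^{2i\alpha\arg Z}$ obeys the same law. Hence
$$
\kappa=\frac{q(|Z|)}{|Z|}\,e^{2i\alpha\arg Z}
$$
for a continuous, compactly supported function $q$ on $[1,\infty)$ that is smooth on $(1,\infty)$.

**Lemma 3.** *We have*
$$
\int_{\mathbb R}\kappa(i,x+ie^r)\,dx=e^{r/2}g(r),\qquad|\kappa(z,w)|\ll\frac{R\,\|g\|_{C^2}}{\cosh(\rho(z,w)/2)} .
$$

*Proof.* For the identity, apply $\kappa$ to $y^{1/2+it}$, evaluate at $i$, and use uniqueness of Fourier transforms.

In this integral $Z=p-\frac i2xe^{-r/2}$, where $p=\cosh(r/2)$. Taking $\vartheta=\arg Z$ as the variable gives
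$$
g(r)=G(p):=2\int_{-\pi/2}^{\pi/2}q\Big(\frac p{\cos\vartheta}\Big)e^{2i\alpha\vartheta}\frac{d\vartheta}{\cos\vartheta}.
$$
So for $p>1$,
$$
\int_{\mathbb R}G'(p\cosh\tau)e^{2\alpha\tau}\,d\tau=2\iint q'\Big(p\,\frac{\cosh\tau}{\cos\vartheta}\Big)e^{2\alpha(\tau+i\vartheta)}\frac{d\tau\,d\vartheta}{\cos^2\vartheta}.
$$
Set $w=ie^{\tau+i\vartheta}\in\mathbb H$. The measure on the right is $d\mu(w)$, and $\cosh\tau/\cos\vartheta=\cosh\rho(i,w)$. The holomorphic function $e^{2\alpha(\tau+i\vartheta)}=(w/i)^{2\alpha}$ has mean $1$ on each hyperbolic circle about $i$. The right side is therefore
$$
4\pi\int_1^\infty q'(ps)\,ds=-4\pi q(p)/p.
$$
(This recovers a classical inversion formula; see [Co], [He].) Since $\cosh2\alpha\tau\le\cosh\tau$, we obtain
$$
4\pi|q(p)|\le\int_{\mathbb R}|G'(p\cosh\tau)|\,p\cosh\tau\,d\tau .
$$
The integrand vanishes for $|\tau|>R/2$. With $p\cosh\tau=\cosh(r/2)$ and $r>0$, it equals $2|g'(r)|\coth(r/2)$. This is $O(\|g\|_{C^2})$ because $g'(0)=0$. ∎

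Let $M_R$ be $M$ with every cusp cut off at height $e^R$. For an operator $W$ on $\mathcal H$ with continuous kernel, put $\operatorname{Tr}_RW=\int_{M_R}W(z,z)\,d\mu$. For a hyperbolic class $\{\gamma\}$, let $\ell$ be its length and $\ell_0$ the length of the underlying prime geodesic.

**Lemma 4.**
$$
\operatorname{Tr}_RW_g=\sum_{\{\gamma\}\text{ hyperbolic}}\ell_0\,\nu(\gamma)\frac{g(\ell)}{2\sinh(\ell/2)}+O\big(R^3\|g\|_{C^2}\big).
$$

*Proof.* **Hyperbolic terms.** Suppose $z$ has height $y>e^R$ in some cusp, and move that cusp to $\infty$ with width one. A hyperbolic $\gamma$ does not fix the cusp, so $|c|\ge1$ by Shimizu's lemma. Then $\operatorname{Im}\gamma z\le1/y$ and $\rho(z,\gamma z)\geq 2\log y>R$. We may thus integrate the hyperbolic terms over all of $M$ and unfold each conjugacy class.

The quantity $\arg Z(z,\gamma z)+\arg j(\gamma,z)$ is unchanged by $(\gamma,z)\mapsto(\sigma\gamma\sigma^{-1},\sigma z)$ for $\sigma\in\mathrm{SL}_2(\mathbb R)$. Modulo $2\pi$ this follows from the cocycle relation for $j$. It holds exactly by continuity in $\sigma$, since $j\notin(-\infty,0]$ for matrices of positive trace.

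We may therefore conjugate $\gamma$ to $z\mapsto e^\ell z$. By (8) and Lemma 3, its class contributes $\nu(\gamma)$ times
$$
\int_1^{e^{\ell_0}}\!\!\int_{\mathbb R}\kappa(z,e^\ell z)\frac{dx\,dy}{y^2}=\ell_0\int_{\mathbb R}\kappa\big(i,(e^\ell-1)x+ie^\ell\big)\,dx=\frac{\ell_0\,g(\ell)}{2\sinh(\ell/2)} .
$$

**Other terms.** Write $\rho=\rho(z,\gamma z)$. By Lemma 3, it suffices to show that $\mathbf 1_{\rho\le R}/\cosh(\rho/2)$, summed over non-hyperbolic $\gamma$ and integrated over $M_R$, is $O(R^2)$. The identity gives $O(1)$.

There are finitely many elliptic classes. For each, $\sinh(\rho/2)$ is a positive constant times $\sinh s$, where $s$ is the distance to the fixed point. The area element is $2\pi\sinh s\,ds$, so unfolding gives $O(R)$.

At each cusp the parabolic classes are represented by $z\mapsto z+n$ with $n\ne0$, and $\sinh(\rho/2)=|n|/(2y)$. They unfold into $\{0\le x<1,\ y\le e^R\}$, and $\rho\le R$ forces $|n|\le e^Ry$. Their total is at most
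$$
\sum_{0<|n|\le e^{2R}}\int_{e^{-R}}^{e^R}\frac{2y}{|n|}\frac{dy}{y^2}\ll R^2.\qquad∎
$$

## 5. The twisted count

**Proposition 5.** *Let $\delta=\beta/5$. Uniformly for $|\alpha|\le\frac12$,*
$$
\sum_{C\in\Pi(T)}\ell(C)\,\varepsilon(C)e^{i\alpha\psi(C)}=\mathbf 1_{\varepsilon=1}\int_0^Te^{(1-|\alpha|)r}\,dr+O\big(e^{(1-\delta)T}\big).
$$

*Proof.* By complex conjugation we may assume $\alpha\ge0$. Let $T\ge1$, and let $\eta\in(0,1)$ be smaller than the length of every closed geodesic.

**Test functions.** Take the convolution square of a fixed smooth, even, nonnegative bump. Rescale it to a function $\phi$ supported in $[-\eta,\eta]$ with $\int\phi(r)\cosh(r/2)\,dr=1$. Then
$$
\hat\phi\ge0\ \text{ on }\mathbb R\cup i\mathbb R,\qquad \|\phi\|_{C^2}\ll\eta^{-3},\qquad\hat\phi(t)=1+O(\eta)\ \text{ for }|t|\le\tfrac12 .
$$
Put
$$
g_0(r)=2\sinh(|r|/2)\,\mathbf 1_{|r|\le T},\qquad g=g_0*\phi,\qquad R=T+1 .
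$$
Then $\|g\|_{C^2}\ll\eta^{-3}e^{T/2}$. For $\ell\ge\eta$, the weight $g(\ell)/(2\sinh(\ell/2))$ lies in $[0,1]$. It equals $1$ for $\ell\le T-\eta$ and $0$ for $\ell\ge T+\eta$. Let $\Sigma_\nu(T)$ be the hyperbolic sum in Lemma 4 for this $g$.

**Positivity.** By Lemma 2, a point $\frac14+t^2$ of the spectrum of $\Delta$ on $\ker Q$ has $|\operatorname{Im}t|\le\frac12-\beta$. At such a point $\hat g_0(t)$ is real and
$$
|\hat g_0(t)|\le B:=3e^{(1-\beta)T}.
$$
The eigenfunction $u_\alpha$ has parameter $t_0=i(\frac12-\alpha)$. Since $\hat g=\hat g_0\hat\phi$, both operators
$$
BW_\phi\pm\big(W_g-\hat g(t_0)Q\big)
$$
are nonnegative. Their kernels are continuous, so testing against shrinking bumps shows that they are nonnegative on the diagonal. Hence
$$
\big|\operatorname{Tr}_RW_g-\hat g(t_0)\operatorname{Tr}_RQ\big|\le B\operatorname{Tr}_RW_\phi\ll BR^3\eta^{-3}.
$$
The last bound is Lemma 4 applied to $\phi$, for which the hyperbolic sum vanishes.

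**Main term.** Suppose $Q\ne0$, so that $\alpha<\frac1{36}$. Since $\|u_\alpha\|_2\gg1$ and $u_\alpha\ll y^\alpha$ in the cusps, we have $\operatorname{Tr}_RQ=1+O(e^{-T/2})$. Also
$$
\hat g_0(t_0)=4\int_0^T\sinh(r/2)\cosh\big((\tfrac12-\alpha)r\big)\,dr=\int_0^Te^{(1-\alpha)r}\,dr+O(e^{T/2}).
$$
If instead $\varepsilon=1$ and $Q=0$, then $\alpha\ge\beta$ and the last integral is $O(B)$. In all cases, Lemma 4 now gives
$$
\Sigma_\nu(T)=\mathbf 1_{\varepsilon=1}\int_0^Te^{(1-\alpha)r}\,dr+O\big(\eta e^T+T^3\eta^{-3}e^{(1-\beta)T}\big).\tag{9}
$$

**Removing the smoothing.** First take $\alpha=0$, $\varepsilon=1$ and $\eta$ fixed. Then (9) gives $\sum_{\ell\le T}\ell_0\ll e^T$. A non-primitive class of length at most $T$ is one of $O(T)$ powers of a primitive class of length at most $T/2$. Such classes therefore contribute $O(Te^{T/2})$.

Now let $T$ be large and $\eta=e^{-\beta T/5}$. The error in (9) is then $O(\eta e^T)$. Replacing the smooth weight by $\mathbf 1_{\ell\le T}$ costs at most
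$$
\sum_{|\ell-T|\le\eta}\ell_0\le\Sigma_1(T+2\eta)-\Sigma_1(T-2\eta)\ll\eta e^T,
$$
by (9) with $\alpha=0$, $\varepsilon=1$ and the same $\eta$. ∎

## 6. Proof of Theorem B

**Part (a).** Take $\Gamma'=\ker\chi$ and put $b=2\pi n/N=4\pi n/k$. Since $\psi(C)-b=\frac{2\pi}N(\operatorname{ind}_f(C)-n)$,
$$
\mathbf 1_{\operatorname{ind}_f(C)=n}=\frac1N\sum_{l=0}^{N-1}\int_{-1/2}^{1/2}\chi(C)^l\,e^{i\alpha\psi(C)}e^{-i(l+\alpha)b}\,d\alpha .
$$
Multiply by $\ell(C)$, sum over $\Pi(T)$, and apply Proposition 5 with $\varepsilon=\chi^l$. Only $l=0$ has a main term. The left side of (3) is thus
$$
\frac1N\int_{\log2}^Te^r\int_{-1/2}^{1/2}e^{-|\alpha|r-i\alpha b}\,d\alpha\,dr+O\big(e^{(1-\delta)T}\big).
$$
Uniformly in $b$, the inner integral equals $2r/(r^2+b^2)+O(e^{-r/2})$. Substituting $t=e^r$ gives (3), and partial summation gives (4).

**Part (c).** Take $\Gamma'=\Gamma$. Proposition 5 at $\alpha=0$ gives $\sum_{\Pi(T)}\ell(C)\sim e^T$, and hence $\pi(T)\sim e^T/T$. So the mean over $\Pi(T)$ of the nonnegative quantity $1-\ell(C)/T$ tends to $0$.

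For fixed $x\in\mathbb R$, Proposition 5 at $\alpha=x/T$ now gives
$$
\frac1{\pi(T)}\sum_{C\in\Pi(T)}e^{ix\psi(C)/T}\longrightarrow e^{-|x|}.
$$
By Lévy's continuity theorem, $\psi(C)/T$ converges in distribution to the Cauchy law. So does $\psi(C)/\ell(C)$, because $\ell(C)/T\to1$ in probability.

**Part (b).** This is a summation argument, as in [PR] and [BE]. Put
$$
p_T(n)=\frac4k\,\frac{T}{T^2+(4\pi n/k)^2}.
$$
For $0<r\le T$ we have $1\le(T^2+b^2)/(r^2+b^2)\le T^2/r^2$. So (4) gives, uniformly in $n$,
$$
\pi_n(T)/\pi(T)=(1+o(1))\,p_T(n)+O(e^{-\delta T}).
$$
Both $\sum_{|n|\le T^2}p_T(n)$ and $\sum_np_T(n)$ tend to $1$. The range $|n|>T^2$ is therefore negligible for $p_T(n)$ and for $\pi_n(T)/\pi(T)$. It follows that $\sum_{n\in A}\pi_n(T)/\pi(T)$ differs by $o(1)$ from
$$
\sum_{n\in A}p_T(n)=\sum_{l\ge0}c_T(l)\,\frac{\#(A\cap[-l,l])}{2l+1},\qquad c_T(l)=(2l+1)\big(p_T(l)-p_T(l+1)\big).
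$$
The weights $c_T(l)$ are nonnegative, each tends to $0$, and their sum tends to $1$. Hence the limit is $d(A)$. ∎

## References

[BG] J. Barge and É. Ghys, *Cocycles d'Euler et de Maslov*, Math. Ann. 294 (1992).

[B] C. Burrin, *The Manin–Drinfeld theorem and the rationality of Rademacher symbols*, J. Théor. Nombres Bordeaux 34 (2022). Numbering follows arXiv:2012.01147.

[BE] C. Burrin and F. von Essen, *Windings of prime geodesics*, Int. Math. Res. Not. (2024). Statements and numbering follow arXiv:2209.06233.

[Ch] P. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973).

[Co] A. M. Cormack, *Representation of a function by its line integrals, with some radiological applications*, J. Appl. Phys. 34 (1963).

[Ga] A. Gamburd, *On the spectral gap for infinite index "congruence" subgroups of* $\mathrm{SL}_2(\mathbb Z)$, Israel J. Math. 127 (2002).

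[Gh] É. Ghys, *Knots and dynamics*, Proc. ICM Madrid 2006, Vol. I.

[Go] L. J. Goldstein, *Dedekind sums for a Fuchsian group, I*, Nagoya Math. J. 50 (1973).

[He] D. Hejhal, *The Selberg Trace Formula for* $\mathrm{PSL}(2,\mathbb R)$, Vol. 2, Lecture Notes in Math. 1001, Springer, 1983.

[Hi] W. Hide, *Spectral gap for Weil–Petersson random surfaces with cusps*, arXiv:2107.14555.

[I] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., AMS, 2002.

[MU] T. Matsusaka and J. Ueki, *Modular knots, automorphic forms, and the Rademacher symbols for triangle groups*, Res. Math. Sci. 10 (2023).

[Mo] C. J. Mozzochi, *Linking numbers of modular geodesics*, Israel J. Math. 195 (2013).

[PR] Y. Petridis and M. Risager, *Equidistribution of geodesics on homology classes and analogues for free groups*, Forum Math. 20 (2008).

[R] W. Roelcke, *Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene, I*, Math. Ann. 167 (1966).

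[S] P. Sarnak, *Linking numbers of modular knots*, Commun. Math. Anal. 8 (2010).

[U] J. Ueki, *Modular knots obey the Chebotarev law for three inequivalent orderings*, arXiv:2105.10745 (2026 version).
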